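# A short proof of the conditional GMC structure of the critical diamond polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that the critical polymer measure $M_{r+a}$ on the diamond fractal is, in law, a Gaussian multiplicative chaos (GMC) with random reference measure $M_r$. We give a short, self-contained proof of the full theorem. We multiply $M_r$ by independent lognormal weights on the edges of generation $n$, tuned so that the variance is exactly that of $M_{r+a}$. A second-moment computation shows that these measures converge to the GMC. A one-step Lindeberg inequality shows that they converge in law to $M_{r+a}$.

## 1. The theorem

### Paths

Fix an integer $b\ge2$. The graph $D_0$ is a single edge. The graph $D_{n+1}$ is obtained by replacing every edge of $D_n$ with $b$ parallel branches of $b$ edges each. Let $E_n$ be the set of the $b^{2n}$ edges of $D_n$, and let $\Gamma_n$ be the set of directed paths across $D_n$.

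The space $\Gamma$ of directed paths across the diamond fractal is the inverse limit of the finite sets $\Gamma_n$. We identify $\mathbf p\in\Gamma_n$ with its cylinder in $\Gamma$, and write $\mathcal A$ for the countable algebra generated by the cylinders. By compactness, every finitely additive function $\mathcal A\to[0,\infty)$ extends uniquely to a Borel measure. A path consists of a first branch and $b$ subpaths, so $\Gamma\cong\{1,\dots,b\}\times\Gamma^b$.

Let $A_e$ be the set of paths that use the edge $e$. With $\kappa^2=2/(b-1)$, put
$$
N_n(p,q)=\sum_{e\in E_n}1_{A_e}(p)1_{A_e}(q),\qquad T(p,q)=\lim_{n\to\infty}\frac{\kappa^2}{n^2}N_n(p,q),
$$
where $T=\infty$ if the limit does not exist.

### The polymer measures

Let $(M_r)_{r\in\mathbb R}$ be Clark's random measures on $\Gamma$, constructed in [2], and let $Z_r=M_r(\Gamma)$. We use only the following parts of their definition [1, Theorem 3.1 and item (O)].

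**(A)** If $M_r^{ij}$, $1\le i,j\le b$, are independent copies of $M_r$, then
$$M_{r+1}\overset d=\frac1b\sum_{i=1}^b\delta_i\otimes M_r^{i1}\otimes\dots\otimes M_r^{ib}.$$

**(B)** $Z_r$ has mean $1$ and variance $R(r)$. The function $R$ is positive and increasing, and for a constant $\eta$,
$$R(-t)=\frac{\kappa^2}{t}+\frac{\kappa^2\eta\log t}{t^2}+O\Big(\frac{\log^2t}{t^3}\Big)\qquad(t\to\infty).$$

**(C)** $\mathbb EZ_r^3<\infty$, and $\mathbb E|Z_r-1|^3\to0$ as $r\to-\infty$.

The definition asks for more than (C), namely that all centered moments tend to zero.

### Gaussian multiplicative chaos

We use Shamov's definition [7], as in [1]. Choosing a basis, take the Hilbert space to be $\mathcal H=\ell^2$. A standard Gaussian vector $W=(W_k)$ is then an i.i.d. standard normal sequence. Write $\gamma$ for its law on $\mathbb R^{\mathbb N}$, and $W(h)=\sum_k h_kW_k$.

Let $m$ be a finite measure on $\Gamma$, and let $Y:\mathcal H\to L^2(m)$ be bounded. A *GMC over $(W,Y)$ with expectation $m$* is a random measure $G=G(W,dp)$ such that $\mathbb EG=m$ and, for every $h\in\mathcal H$,
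$$G(W+h,dp)=e^{(Yh)(p)}\,G(W,dp)\quad\text{a.s.}\tag{1}$$
Let $Y(p)\in\mathbb R^{\mathbb N}$ list the values at $p$ of the images of the basis vectors. The operator $Y$ is a *randomized shift* if $\int\operatorname{Law}(W+Y(p))\,m(dp)\ll\gamma$.

A family $Y_m$ is *measurable* if $m\mapsto\int_AY_mh\,dm$ is measurable for all $A\in\mathcal A$ and $h\in\mathcal H$. Limits of cylinder averages then give a version of $(Y_mh)(p)$ that is jointly measurable in $(m,p)$. For a random measure $M$ independent of $W$, a *conditional GMC over $(W,Y_M)$* is a random measure $G(M,W,dp)$ that satisfies $\mathbb E[G\mid M]=M$ and (1) with $Y=Y_M$.

**Theorem** (Clark [1, Theorem 2.11]). *Fix $r\in\mathbb R$, and let $W$ be independent of $M=M_r$. There is a compact operator $Y_M:\mathcal H\to L^2(M)$, depending measurably on $M$, such that the following hold for every $a>0$.*

1. *Almost surely, $\sqrt a\,Y_M$ is a randomized shift, and $Y_MY_M^*$ has kernel $T$ and is Hilbert–Schmidt but not trace class.*
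2. *There is a unique conditional GMC $G$ over $(W,\sqrt a\,Y_M)$ with conditional expectation $M$.*
3. *$G$ has the law of $M_{r+a}$.*

### Previous proofs and what is new

The proof in [1] checks that the conditional GMCs satisfy the axioms characterizing $(M_r)$. It relies on:

- the uniqueness theorem for those axioms, which rests on the Stein-method analysis of [3];
- the construction in [2] of a random measure on the fractal, a factorization of $T$ through it, and renormalization identities for both;
- the analysis of $T$ in [2], including the failure of the trace class property;
- Shamov's existence and convergence theorems [7], and Kahane's moment formula.

Clark and Tsai [4] proved the analogous theorem for the two-dimensional stochastic heat flow. They factorize the kernel spectrally on path space, an idea we adopt. They then couple the chaoses over different time intervals, match moments, and apply Tsai's characterization [5].

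What is new here is the proof, which uses none of the listed results. A single explicit approximating sequence both constructs the chaos and identifies its law. We therefore never renormalize the chaos or compute its higher moments. Because the variances match exactly, the elementary inequality (6) replaces the uniqueness theorem. Beyond (A)–(C), we use only textbook facts.

Several ingredients have known antecedents. The relation between $e^{aT}$ and the correlation measures in Lemma 1 is due to Clark [2]. Lemma 2 is an instance of the contraction method with Zolotarev's metric [8]. Lindeberg replacement was applied to the stochastic heat flow in [5, 6]. Lemma 3 combines the usual $L^2$ argument for GMC (see [9]) with Shamov's uniqueness argument [7]. All three lemmas are proved in full.

## 2. Edge weights and the kernel

For a random variable $X\ge0$ with independent copies $X_{ij}$, let
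$$\mathcal QX\overset d=\frac1b\sum_{i=1}^b\prod_{j=1}^bX_{ij}.$$
Thus $\mathcal QZ_s\overset d=Z_{s+1}$. Say that a random measure $L$ on $\Gamma$ *has weights $X$ at level $n$* if
$$\big(L(\mathbf p)\big)_{\mathbf p\in\Gamma_n}\overset d=\Big(|\Gamma_n|^{-1}\prod_{e\in\mathbf p}X_e\Big)_{\mathbf p\in\Gamma_n},$$
where $(X_e)_{e\in E_n}$ are independent copies of $X$. Summing over the last generation of branches shows that
$$\text{weights $X$ at level $n$}\ \Longrightarrow\ \text{weights $\mathcal QX$ at level $n-1$.}\tag{2}$$
Iterating (A) shows that
$$M_r\text{ has weights }Z_{r-n}\text{ at level }n.\tag{3}$$

Fix $r\in\mathbb R$ and $a>0$, and define
$$\sigma_n=\sigma_n(a)=\log\frac{1+R(r+a-n)}{1+R(r-n)}\ge0,\qquad K_n=\sigma_nN_n.\tag{4}$$
By (B), $\sigma_n(a)\sim a\kappa^2/n^2$. The kernel $K_n$ is nonnegative and positive semidefinite. We use the same letter for a kernel and its integral operator.

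**Lemma 1.** *Along a deterministic subsequence, almost surely $K_n\to aT$ and $e^{K_n}\to e^{aT}$ in $L^2(M_r\otimes M_r)$. In particular, $T$ is a.s. a positive semidefinite Hilbert–Schmidt operator on $L^2(M_r)$.*

*Proof.* Let $\upsilon_r=\mathbb E[M_r\otimes M_r]$. By (3), for $\mathbf p,\mathbf q\in\Gamma_n$,
$$\upsilon_r(\mathbf p\times\mathbf q)=|\Gamma_n|^{-2}\big(1+R(r-n)\big)^{N_n(\mathbf p,\mathbf q)}.$$
So $e^{K_n}$ is the density of $\upsilon_{r+a}$ with respect to $\upsilon_r$ on the $\sigma$-algebra generated by these products. It is therefore a martingale under the finite measure $\upsilon_r$. For large $n$ we have $2\sigma_n(a)\le\sigma_n(3a)$, whence
$$\int e^{2K_n}\,d\upsilon_r\le\upsilon_{r+3a}(\Gamma\times\Gamma)<\infty.$$
The martingale thus converges a.e. and in $L^2(\upsilon_r)$. Since $\sigma_n\sim a\kappa^2/n^2$, the limit defining $T$ exists and is finite $\upsilon_r$-a.e., and the limit of the martingale is $e^{aT}$. In other words,
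$$\mathbb E\,\|e^{K_n}-e^{aT}\|_{L^2(M_r\otimes M_r)}^2\to0.$$
Pass to an almost surely convergent subsequence, and use $|x-y|\le|e^x-e^y|$ for $x,y\ge0$. ∎

## 3. A replacement lemma

**Lemma 2.** *There is $s_0\in\mathbb R$ with the following property. Let $s\le s_0$, and let $X_n\ge0$ have mean $1$ and variance $R(s-n)$, with $\mathbb E|X_n-1|^3\to0$. Then $\mathcal Q^nX_n\to Z_s$ in law.*

*Proof.* For nonnegative $X,X'$ with finite third moments, let
$$d(X,X')=\sup\big\{|\mathbb E\phi(X)-\mathbb E\phi(X')|:\ \phi\in C^3(\mathbb R),\ |\phi'''|\le6\big\}.$$
If the first two moments agree, Taylor expansion at $1$ gives
$$d(X,X')\le\mathbb E|X-1|^3+\mathbb E|X'-1|^3.\tag{5}$$
We claim that, with $d=d(X,X')$,
$$d(\mathcal QX,\mathcal QX')\le\frac1b\big(\mathbb EX^3+d\big)^{b-1}\,d.\tag{6}$$

Replace the $b^2$ inputs of $\mathcal QX$ by copies of $X'$, one at a time. As a function of the input $x$ being replaced, the output is $\alpha+\beta x$. Here $(\alpha,\beta)$ is independent of that input, and $\beta$ is $1/b$ times a product of $b-1$ other inputs. So one replacement changes the expectation of $\phi$ by at most $\mathbb E[\beta^3]\,d$. The test function $x^3$ shows that every input has third moment at most $\mathbb EX^3+d$. Hence $\mathbb E\beta^3\le b^{-3}(\mathbb EX^3+d)^{b-1}$, and summing over the $b^2$ replacements proves (6).

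Choose $\varepsilon>0$ with $(1+2\varepsilon)^{b-1}\le b$. By (C), choose $s_0$ with $\mathbb EZ_t^3\le1+\varepsilon$ for all $t\le s_0$. By (6),
$$t\le s_0,\quad d(Z_t,X')\le\varepsilon\quad\Longrightarrow\quad d(Z_{t+1},\mathcal QX')\le d(Z_t,X').$$
By (5) and (C), $d(Z_{s-n},X_n)\to0$. For large $n$ we can therefore apply the implication $n$ times, which gives
$$d(Z_s,\mathcal Q^nX_n)\le d(Z_{s-n},X_n)\to0.$$
Testing against multiples of sines and cosines shows that the characteristic functions converge. ∎

## 4. A Gaussian lemma

In this section $m$ is a deterministic finite measure on $\Gamma$, and $U:L^2(m)\to\mathcal H$ is a linear isometry. Put $Y_n=K_n^{1/2}U^*$. Its range consists of functions constant on the cylinders of generation $n$. So $(Y_nh)(p)=\langle y_n(p),h\rangle$ for a function $y_n:\Gamma\to\mathcal H$ that is constant on these cylinders; set $y_n=0$ on those of mass zero. The measure
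$$G_n(W,dp)=\exp\Big(W(y_n(p))-\tfrac12\|y_n(p)\|^2\Big)\,m(dp)\tag{7}$$
has expectation $m$ and satisfies (1) with $Y_n$.

Let $\mathcal H_0\subset\mathcal H$ be the countable set of finitely supported rational sequences.

**Lemma 3.** *Suppose that, along some subsequence, $K_n\to K$ and $e^{K_n}\to e^K$ in $L^2(m\otimes m)$. Then $Y=K^{1/2}U^*$ is a randomized shift, and there is a GMC $G$ over $(W,Y)$ with expectation $m$. It is unique, even if (1) is required only for $h\in\mathcal H_0$. Along the subsequence, $G_n(A)\to G(A)$ in $L^2(\mathbb P)$ for all $A\in\mathcal A$.*

*Proof.* All limits are taken along the subsequence.

*Convergence.* Positive semidefinite Hilbert–Schmidt operators $S,S'$ satisfy
$$\|S^{1/2}S'^{1/2}-S\|_{\rm HS}\le\|S'-S\|_{\rm HS}.\tag{8}$$
Indeed, take orthonormal eigenbases $Sf_i=\lambda_if_i$ and $S'f'_j=\lambda'_jf'_j$. In these two bases, the operators in (8) have entries $(\sqrt{\lambda_i\lambda'_j}-\lambda_i)\langle f_i,f'_j\rangle$ and $(\lambda'_j-\lambda_i)\langle f_i,f'_j\rangle$. The first is at most the second in absolute value.

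The kernel $C_{nl}(p,q)=\langle y_n(p),y_l(q)\rangle$ represents $Y_nY_l^*=K_n^{1/2}K_l^{1/2}$. So $C_{nn}=K_n$, and (8) gives $C_{nl}\to K$ in $L^2(m\otimes m)$ as $n,l\to\infty$. Now
$$\mathbb E\big(G_n(A)-G_l(A)\big)^2=\int_{A\times A}\big(e^{K_n}+e^{K_l}-2e^{C_{nl}}\big)\,d(m\otimes m).$$
The integrals of $e^{K_n}$ and $e^{K_l}$ tend to that of $e^K$. By Fatou's lemma, the lower limit of the integral of $e^{C_{nl}}$ is at least that of $e^K$. Hence $G_n(A)$ is Cauchy in $L^2(\mathbb P)$. The limits are a.s. nonnegative and finitely additive on $\mathcal A$. They define a random measure $G$ with $\mathbb EG=m$.

*The shift property.* Fix $h\in\mathcal H$. The operator square root is norm continuous, so $Y_nh\to Yh$ in $L^2(m)$. Recall the Cameron–Martin formula
$$\mathbb EF(W+h)=\mathbb E\big[F(W)e^{W(h)-\|h\|^2/2}\big].$$
Together with Cauchy–Schwarz, it gives
$$\int e^{2Y_nh}\,dm=\mathbb E\,G_n(W+2h,\Gamma)\le e^{2\|h\|^2}\|G_n(\Gamma)\|_{L^2(\mathbb P)}.$$
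The right side is bounded, so $e^{Y_nh}\to e^{Yh}$ in $L^1(m)$ by uniform integrability.

Integration against $G_n$ or $G$ is a contraction from $L^1(m)$ to $L^1(\mathbb P)$, and $\mathcal A$-simple functions are dense in $L^1(m)$. Consequently
$$G_n(W+h,A)=\int_Ae^{Y_nh}\,dG_n\longrightarrow\int_Ae^{Yh}\,dG\quad\text{in }L^1(\mathbb P).$$
The left side tends to $G(W+h,A)$ in probability, because $\operatorname{Law}(W+h)\ll\gamma$. This proves (1).

*Uniqueness and the randomized shift.* Suppose $G'$ has expectation $m$ and satisfies (1) for $h\in\mathcal H_0$. For such $h$ and $A\in\mathcal A$, the Cameron–Martin formula gives
$$\mathbb E\big[G'(W,A)e^{W(h)}\big]=e^{\|h\|^2/2}\int_Ae^{Yh}\,dm<\infty.$$
It follows that
$$G'(w,A)\,\gamma(dw)=\int_A\operatorname{Law}(W+Y(p))(dw)\,m(dp).\tag{9}$$
Indeed, the finite-dimensional marginals of the two sides have Laplace transforms that are finite and equal at all rational points, hence everywhere. Identity (9) determines $G'$ almost surely. With $G'=G$ and $A=\Gamma$, it shows that $Y$ is a randomized shift. ∎

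## 5. Proof of the theorem

### Step 1. The operator and the chaos

Enumerate the indicators of the sets in $\mathcal A$ and apply Gram–Schmidt in $L^2(M)$. This gives functions $f_k$, where we set $f_k=0$ whenever a linear dependence occurs. Then $Uf=(\langle f,f_k\rangle)_k$ is an isometry $L^2(M)\to\mathcal H$. Define
$$Y_M=T^{1/2}U^*,$$
and set $Y_M=0$ on the null event that $T$ is not a positive semidefinite Hilbert–Schmidt operator. By Lemma 1, $Y_M$ is compact and $Y_MY_M^*=T$ almost surely.

The Gram–Schmidt coefficients are measurable in $M$. Also $T^{1/2}=\lim_j\pi_j(T)$ for any fixed polynomials $\pi_j$ converging to $\sqrt x$ locally uniformly on $[0,\infty)$. So $Y_M$ is measurable in $M$, and so is each $y_n$ by the same argument.

By Lemma 1, we may apply Lemma 3 to almost every realization $m$ of $M$, with $K=aT$. Hence $\sqrt a\,Y_M$ is a.s. a randomized shift. The variables $G_n(A)$ are jointly measurable in $(M,W)$. They are Cauchy in probability conditionally on $M$, and hence unconditionally. Their limits therefore define a jointly measurable $G$, which is a conditional GMC.

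Since $\mathcal A$ and $\mathcal H_0$ are countable, any other conditional GMC satisfies the uniqueness hypotheses of Lemma 3 for almost every $m$. This proves part 2, and all of part 1 except the assertion about the trace.

### Step 2. The law of the chaos

Let $(g_e)_{e\in E_n}$ be i.i.d. standard normal variables independent of $M$. Given $M$, consider the two vectors
$$\big(W(y_n(\mathbf p))\big)_{\mathbf p}\qquad\text{and}\qquad\Big(\sqrt{\sigma_n}\sum_{e\in\mathbf p}g_e\Big)_{\mathbf p},$$
indexed by the $\mathbf p\in\Gamma_n$ with $M(\mathbf p)>0$. Both are centered Gaussian with covariance $K_n$. So (3) and (7) show that $G_n$ has weights
$$X_n=Z_{r-n}\,e^{\sqrt{\sigma_n}\,g-\sigma_n/2}$$
at level $n$, where $g$ is an independent standard normal variable. We have $\mathbb EX_n=1$, and the choice (4) gives exactly
$$\mathbb EX_n^2=\big(1+R(r-n)\big)e^{\sigma_n}=1+R(r+a-n).$$
The two independent factors of $X_n$ tend to $1$ in $L^3$, so $\mathbb E|X_n-1|^3\to0$.

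Fix $k\ge0$ with $r+a-k\le s_0$. By (2), for $n\ge k$ the measure $G_n$ has weights $\mathcal Q^{n-k}X_n$ at level $k$. By Lemma 2, these weights converge in law to $Z_{r+a-k}$. Thus $G$ has weights $Z_{r+a-k}$ at level $k$, and by (3) so does $M_{r+a}$. As this holds for all large $k$, we conclude that $G\overset d=M_{r+a}$. This proves part 3.

### Step 3. The kernel is almost surely nonzero

Let $z_s=\mathbb P(Z_s=0)$. Chebyshev's inequality gives $z_s\le R(s)$. By (A), $z_{s+1}\le(bz_s)^b$, which is at most $z_s$ when $z_s\le b^{-2}$. So for large $n$ we have $z_s\le z_{s-n}\le R(s-n)\to0$. Hence $Z_s>0$ a.s. for every $s$.

Let $u_s$ be the probability that $T=0$ holds $M_s\otimes M_s$-a.e. On this event $Y_{M_s}=0$, so the conditional GMC equals $M_s$. Part 3 with $a=1$ therefore gives $u_s\le u_{s+1}$. It also gives $u_s<1$, because by (A)
$$R(s+1)=b^{-1}\big[(1+R(s))^b-1\big]>R(s).$$

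On the other hand, two paths with the same first branch satisfy $N_{n+1}(p,q)=\sum_jN_n(p_j,q_j)$, where $p_j,q_j$ are their subpaths. All the measures $M_s^{ij}$ in (A) have positive mass. So if $T$ vanishes a.e. for the combined measure, it vanishes a.e. for each of the $b^2$ independent measures $M_s^{ij}$. Thus
$$u_s\le u_{s+1}\le u_s^{b^2},$$
which forces $u_s=0$. In particular $\langle1,T1\rangle_{L^2(M)}>0$ almost surely.

### Step 4. The trace is infinite

Let $\Delta_k=\max_{e\in E_k}M(A_e)$. Let $P_k$ be the orthogonal projection in $L^2(M)$ onto the functions constant on the cylinders of generation $k$. For $n\ge k$, each $e'\in E_n$ satisfies $A_{e'}\subset A_e$ for some $e\in E_k$. Hence
$$M(A_{e'})^2=\langle P_k1_{A_{e'}},1_{A_e}\rangle^2\le\Delta_k\|P_k1_{A_{e'}}\|^2.$$
Summing over $e'$ and multiplying by $\sigma_n$ gives $\langle1,K_n1\rangle\le\Delta_k\operatorname{tr}(P_kK_nP_k)$. Since $P_k$ has finite rank, Lemma 1 lets us pass to the limit:
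$$0<\langle1,T1\rangle\le\Delta_k\operatorname{tr}(P_kTP_k)\le\Delta_k\operatorname{tr}T.\tag{10}$$

By (A), for $e\in E_k$ the variable $M(A_e)$ has the law of $b^{-k}$ times a product of independent factors. These are one copy of $Z_{r-k}$, and $b-1$ copies of $Z_{r-l}$ for each $1\le l\le k$. Since $\mathbb EZ_s^3\to1$ as $s\to-\infty$,
$$\mathbb E\Delta_k^3\le\sum_{e\in E_k}\mathbb E\,M(A_e)^3=b^{-k}\,\mathbb EZ_{r-k}^3\prod_{l=1}^k\big(\mathbb EZ_{r-l}^3\big)^{b-1}\longrightarrow0.$$
The sequence $\Delta_k$ is nonincreasing, so it tends to $0$ a.s. By (10), $\operatorname{tr}T=\infty$ a.s. This completes the proof of the theorem. ∎

**Remark.** The conclusions hold for every measurable $Y$ with $YY^*=T$, including the particular operator used in [1]. Take the polar decomposition $Y^*=VT^{1/2}$, and let $\Pi=I-V^*V$ be the projection onto $\ker T$. Then $U'f=(Vf,U\Pi f)$ is a measurable isometry into $\mathcal H\oplus\mathcal H$, and $T^{1/2}U'^*(h,h')=Yh$. The proof applies with $U'$ in place of $U$, and (9) shows that the resulting chaos does not depend on the second Gaussian component.
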